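# Arborescences, Levels, and Popularity: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let every non-root vertex of a rooted digraph hold a partial order over the edges that enter it. An arborescence is *popular* if it loses no head-to-head vote against another arborescence. Kavitha, Makino, Schlotter, and Yokoi proved that one can find a popular arborescence, or decide that there is none, in polynomial time. Their theorem holds more generally for the common bases of a partition matroid and an arbitrary matroid.

We give a short proof of the general theorem. Our algorithm keeps an integer level for each element, solves an unweighted matroid intersection problem, and raises every element that the solution fails to span. Its correctness follows from a single rank comparison.

## 1 Introduction

Consider a digraph $G=(V\cup\{r\},E)$ in which no edge enters the root $r$. Write $\delta(v)$ for the set of edges entering $v\in V$, and let $\succ_v$ be a strict partial order on $\delta(v)$. An *arborescence* is a spanning tree $A$ that has exactly one edge $A(v)$ in each $\delta(v)$. For arborescences $A$ and $B$, let $\phi(A,B)$ count the vertices $v$ with $A(v)\succ_v B(v)$.

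**Definition 1.1.** An arborescence $A$ is *popular* if no arborescence $B$ has $\phi(B,A)>\phi(A,B)$.

**The popular arborescence problem.** Some instances have no popular arborescence. The complexity of deciding whether one exists was settled by Kavitha, Makino, Schlotter, and Yokoi [13].

**Theorem 1.1** ([13]). *There is a polynomial-time algorithm that, given $G$ and the partial orders $\succ_v$, finds a popular arborescence or correctly reports that there is none.*

**The popular common base problem.** More generally, let a finite set $E$ be partitioned into classes $\delta(v)$, $v\in V$, each with a strict partial order $\succ_v$. Call a set *colorful* if it has at most one element in each class. The colorful sets are the independent sets of a partition matroid.

Let $M$ be any matroid on $E$ of rank $n=|V|$, given by an independence oracle. A *common base* is a colorful base $A$ of $M$. It has exactly one element $A(v)$ in each class, so $\phi$ and Definition 1.1 carry over to common bases.

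**Theorem 1.2** ([13]). *There is a polynomial-time algorithm that, given $M$, the classes $\delta(v)$, and the partial orders $\succ_v$, finds a popular common base or correctly reports that there is none.*

Theorem 1.1 is the case where $M$ is the graphic matroid of $G$. Indeed, if the underlying undirected graph is disconnected, then there is no arborescence. Otherwise $M$ has rank $|V|$, and the common bases are the arborescences.

The purpose of this paper is to give a simpler algorithm and a simpler proof for Theorem 1.2.

### 1.1 Background

Popular matchings go back to Gärdenfors [7]. For one-sided preferences, efficient algorithms were found for matchings [1], matchings with matroid constraints [10], branchings [11], and assignments [12]. Theorem 1.2 covers all four problems.

Csáji [3] extended the certificates and the algorithm of [13] to bounded integral skew-symmetric comparisons, again with weighted matroid intersection as the subroutine. Csáji, Király, Takazawa, and Yokoi [4] used complementary slackness and weight splitting to reduce popularity among maximum-utility solutions to Theorem 1.2. Iwamasa, Kobayashi, Mahara, and Takazawa [9] solved the popular common independent set problem for weighted voters with strict rankings.

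The works closest to ours are [12] and [13]. From them we take the plan of raising levels from below while never overtaking any dual certificate. Our certificates are the chains of [13] written as level functions, and our set $E(\ell)$ is their set $E(\mathcal C)$. For assignments, our update rule becomes that of [12], which raises the objects missed by a maximum matching. The matroid of minimum-weight bases is a standard tool for reducing weighted matroid intersection to the unweighted problem; see [6, 8].

Our contribution is the update rule for general matroids and its analysis in Lemma 3.1.

### 1.2 An overview of our proof

The main difficulty is to show that the levels $\ell$ kept by the algorithm never exceed the levels $\ell^*$ that certify an unknown popular base $A$.

**The earlier argument.** The algorithm of [13] maintains a multichain of subsets of $E$. In each round it computes a lexicographically maximal common independent set $I$ and repairs the first member of the multichain that $I$ does not span. The analysis assumes that the repair goes too far. It then applies Brualdi's exchange property [2] repeatedly to build an endless sequence of distinct elements of $A$. Each step tracks levels in two chains and distinguishes three cases of preference. (We describe the arXiv version of [13]; this is its Section 3.)

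**Our argument.** We work in the matroid $M_\ell$ whose bases are the bases of $M$ of minimum total level. There it suffices to choose $I$ of maximum *cardinality*, and all levels can be treated at once. Let $Z$ be the set of elements where $\ell$ has reached $\ell^*$. We make one replacement:
$$J=(I\setminus Z)\cup(A\cap Z).$$
Every independent subset of $J$ is a candidate for $I$, and $J$ spans $I\cup Z$. Hence $I$ already spans $Z$, and it is safe to raise whatever $I$ does not span. No multichain, lexicographic optimization, or exchange sequence is needed.

Beyond elementary matroid theory, we use Edmonds' matroid intersection algorithm and Frank's weight splitting theorem. The proof in [13] rests on their counterparts, the weighted intersection algorithm and the existence of integral dual optima supported on a chain. We assume no result about popularity.

**Organization of the paper.** Section 2 defines dual certificates, and Section 3 proves Theorem 1.2. Section 4 records three extensions, and Appendix A traces the algorithm on an example.

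## 2 Dual Certificates

For $e,f\in\delta(v)$, let $\operatorname{vote}(e,f)$ be $1$ if $e\succ_v f$, be $-1$ if $f\succ_v e$, and be $0$ otherwise. Then $\operatorname{vote}(e,f)=-\operatorname{vote}(f,e)$, and any two common bases satisfy
$$\phi(B,A)-\phi(A,B)=\sum_{v\in V}\operatorname{vote}(B(v),A(v)).\tag{2.1}$$

A *level function* is a map $\ell:E\to\mathbb Z$. We write $\ell(X)=\sum_{e\in X}\ell(e)$. Each level function determines a subset of $E$ and a matroid on $E$.

**The set $E(\ell)$.** An element $e\in\delta(v)$ belongs to $E(\ell)$ if and only if
$$\ell(e)\ \ge\ \ell(f)+\operatorname{vote}(f,e)\qquad\text{for all } f\in\delta(v).\tag{2.2}$$

**The matroid $M_\ell$.** Let $C_i=\{e:\ell(e)\le i\}$. Define $M_\ell$ as the direct sum of the minors $(M|C_i)/C_{i-1}$, over the values $i$ taken by $\ell$. In words, on each level we contract all lower levels and delete all higher ones.

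We write $\operatorname{rank}$ and $\operatorname{span}$ for rank and span in $M$, and $\operatorname{rank}_\ell$ and $\operatorname{span}_\ell$ for those in $M_\ell$. By the definitions of contraction and direct sum,
$$e\in\operatorname{span}_\ell(X)\iff e\in\operatorname{span}\big(\{f\in E:\ell(f)<\ell(e)\}\cup\{f\in X:\ell(f)=\ell(e)\}\big).\tag{2.3}$$
In particular, span and independence in $M_\ell$ can be tested in polynomial time. The next observation is the familiar reason why the greedy algorithm works.

**Observation 2.1.** *For $B\subseteq E$, the following are equivalent:*

- (a) *$B$ is a base of $M_\ell$;*
- (b) *$B\cap C_i$ is a base of $M|C_i$ for every $i$;*
- (c) *$B$ is a base of $M$ that minimizes $\ell(B)$.*

*Proof.* The bases of $(M|C_i)/C_{i-1}$ are the sets that extend a given base of $M|C_{i-1}$ to a base of $M|C_i$. So (a) and (b) are equivalent. If $L$ is the largest level, then each base $B$ of $M$ has $\ell(B)=nL-\sum_{i<L}|B\cap C_i|$, where $|B\cap C_i|\le\operatorname{rank}(C_i)$. Sets satisfying (b) exist, and they are exactly the bases that attain all these bounds. So (b) and (c) are equivalent. $\square$

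**Definition 2.1.** A level function $\ell$ is a *dual certificate* for a common base $A$ if $A\subseteq E(\ell)$ and $A$ is a base of $M_\ell$.

**Lemma 2.1.** *A common base that has a dual certificate is popular.*

*Proof.* Let $\ell$ be a dual certificate for $A$, and let $B$ be a common base. By (2.2) and Observation 2.1,
$$\sum_{v\in V}\operatorname{vote}(B(v),A(v))\ \le\ \ell(A)-\ell(B)\ \le\ 0.$$
So $A$ is popular by (2.1). $\square$

The converse holds with small levels. We prove it at the end of Section 3.

**Lemma 2.2.** *Every popular common base has a dual certificate with values in $\{0,1,\dots,n\}$.*

## 3 Our Algorithm

Call a set *$\ell$-feasible* if it is a colorful subset of $E(\ell)$ that is independent in $M_\ell$. The algorithm looks for a level function $\ell$ that admits an $\ell$-feasible set of size $n$.

> **Algorithm 1.** The popular common base algorithm
>
> 1. Set $\ell(e)=0$ for all $e\in E$.
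> 2. **While** all levels are at most $n$:
> 3. $\qquad$ Find an $\ell$-feasible set $I$ of maximum cardinality.
> 4. $\qquad$ If $|I|=n$, return $I$.
> 5. $\qquad$ Compute $R=E\setminus\operatorname{span}_\ell(I)$, and add $1$ to the level of each element of $R$.
> 6. Report that there is no popular common base.

The $\ell$-feasible sets are the common independent sets of $M_\ell$ and the partition matroid, both restricted to $E(\ell)$. So line 3 takes polynomial time, by the following result.

**Fact 3.1** (Edmonds [5]). *A maximum-cardinality common independent set of two matroids, given by independence oracles, can be found in polynomial time.*

**Running time.** Let $\mu$ be the minimum of $\ell(B)$ over the bases $B$ of $M$. In line 5, the set $\operatorname{span}_\ell(I)$ has rank $|I|<n$ in $M_\ell$, so every base of $M_\ell$ meets $R$. These are exactly the bases that attain $\mu$. Hence line 5 increases the integer $\mu$. Initially $\mu=0$, and $\mu\le n^2$ whenever an iteration begins. So there are at most $n^2+1$ iterations, each taking polynomial time.

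**Correctness of the algorithm.** A set returned in line 4 is a colorful base of $M_\ell$ contained in $E(\ell)$. It is therefore a common base with dual certificate $\ell$, and it is popular by Lemma 2.1. The other direction rests on the following lemma.

**Lemma 3.1.** *Let $\ell^*$ be a dual certificate for a common base $A$. Let $\ell$ be a level function with $\ell\le\ell^*$, and put $Z=\{e:\ell(e)=\ell^*(e)\}$. Then $Z\subseteq\operatorname{span}_\ell(I)$ for every $\ell$-feasible set $I$ of maximum cardinality.*

Suppose that a popular common base exists. By Lemma 2.2, it has a dual certificate $\ell^*$ with values in $\{0,\dots,n\}$. After line 1 we have $\ell\le\ell^*$. By Lemma 3.1, line 5 raises only elements $e$ with $\ell(e)<\ell^*(e)$, so it preserves this inequality. Thus no level ever exceeds $n$, and the algorithm stops in line 4.

Theorems 1.1 and 1.2 now follow once we prove Lemmas 3.1 and 2.2.

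***Proof of Lemma 3.1.*** Let $J=(I\setminus Z)\cup(A\cap Z)$.

**Claim 3.1.** *$J$ is a colorful subset of $E(\ell)$.*

*Proof.* Let $a=A(v)$ be an element of $A\cap Z$. Since $a\in E(\ell^*)$, every $e\in\delta(v)$ satisfies
$$\ell(a)\ =\ \ell^*(a)\ \ge\ \ell^*(e)+\operatorname{vote}(e,a)\ \ge\ \ell(e)+\operatorname{vote}(e,a).\tag{3.1}$$
Hence $a\in E(\ell)$. As $I\subseteq E(\ell)$, this shows $J\subseteq E(\ell)$.

Now suppose that $e\in I\cap\delta(v)$. Then $e\in E(\ell)$, so $\ell(e)\ge\ell(a)+\operatorname{vote}(a,e)$, that is, $\ell(e)+\operatorname{vote}(e,a)\ge\ell(a)$. This forces equality throughout (3.1), so $e\in Z$. Thus no class meets both $A\cap Z$ and $I\setminus Z$. Both sets are colorful, and therefore so is $J$. $\square$

**Claim 3.2.** *$Z\subseteq\operatorname{span}_\ell(A\cap Z)$.*

*Proof.* Let $z\in Z$. Since $A$ is a base of $M_{\ell^*}$, (2.3) shows that $z$ is spanned in $M$ by
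$$S=\{f\in E:\ell^*(f)<\ell^*(z)\}\cup\{f\in A:\ell^*(f)=\ell^*(z)\}.$$
Every $f\in S$ satisfies $\ell(f)\le\ell^*(f)\le\ell^*(z)=\ell(z)$. If $\ell(f)=\ell(z)$, then both inequalities are tight, so $f\in Z$ and $f\in A$. Hence
$$S\subseteq\{f\in E:\ell(f)<\ell(z)\}\cup\{f\in A\cap Z:\ell(f)=\ell(z)\},$$
and (2.3) gives $z\in\operatorname{span}_\ell(A\cap Z)$. $\square$

By Claim 3.2, $J$ spans $I\cup Z$ in $M_\ell$. By Claim 3.1, every subset of $J$ that is independent in $M_\ell$ is $\ell$-feasible, and so has at most $|I|$ elements. Therefore
$$\operatorname{rank}_\ell(I\cup Z)\ \le\ \operatorname{rank}_\ell(J)\ \le\ |I|\ =\ \operatorname{rank}_\ell(I),$$
which means that $Z\subseteq\operatorname{span}_\ell(I)$. This proves Lemma 3.1. $\square$

For Lemma 2.2 we use the weight splitting theorem.

**Fact 3.2** (Frank [6]). *Let $M_1$ and $M_2$ be matroids on $E$, let $w:E\to\mathbb Z$, and let $A$ have maximum $w$-weight among their common bases. Then there are $w_1,w_2:E\to\mathbb Z$ with $w=w_1+w_2$ such that $A$ is a base of maximum $w_j$-weight in $M_j$, for $j=1,2$.*

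***Proof of Lemma 2.2.*** Let $A$ be popular, and set $w(e)=\operatorname{vote}(e,A(v))$ for $e\in\delta(v)$. By (2.1), every common base $B$ has $w(B)\le0=w(A)$. Apply Fact 3.2 with $M_1$ the partition matroid and $M_2=M$, and put $\lambda=-w_2$. Then $A$ is a base of $M_\lambda$ by Observation 2.1. Moreover, each $a=A(v)$ maximizes $w_1=w+\lambda$ over $\delta(v)$. Since $w(a)=0$, this says that
$$\lambda(a)-\lambda(f)\ \ge\ \operatorname{vote}(f,a)\qquad\text{for all } f\in\delta(v).$$
So $\lambda$ is a dual certificate for $A$, and it remains to shrink its range.

Let $T=\{\lambda(a):a\in A\}$, and define
$$\ell(e)=|\{t\in T:t\le\lambda(e)\}|\in\{0,\dots,n\}.$$
Each set $\{e:\ell(e)\le i\}$ has the form $\{e:\lambda(e)\le j\}$, so $A$ is a base of $M_\ell$ by Observation 2.1(b). To see that $A\subseteq E(\ell)$, let $a=A(v)$ and $f\in\delta(v)$.

- If $\lambda(f)<\lambda(a)$, then $\ell(a)-\ell(f)\ge1\ge\operatorname{vote}(f,a)$, because $\lambda(a)\in T$.
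- If $\lambda(f)\ge\lambda(a)$, then $\ell(f)-\ell(a)\le\lambda(f)-\lambda(a)\le-\operatorname{vote}(f,a)$, because $T$ consists of integers.

Thus $\ell$ is a dual certificate for $A$. $\square$

## 4 Forced/Forbidden Edges and Other Extensions

The same proof yields three known extensions of Theorem 1.2. The reductions in the first two are those of [13].

**Forced and forbidden edges.** Forcing $e\in\delta(v)$ amounts to forbidding the rest of $\delta(v)$. So it suffices to find a popular common base that avoids a given set $E_0$. To do so, require in addition that $\ell$-feasible sets avoid $E_0$. If $A$ avoids $E_0$, then so does $J\subseteq I\cup A$, and the proof of Lemma 3.1 applies to $A$ unchanged. Hence the modified algorithm finds a popular common base avoiding $E_0$ whenever there is one.

**Common independent sets and colorful forests.** Suppose that all colorful independent sets of a matroid of any rank compete, and that each $v$ prefers having any element to having none. Add a new worst element to each class, make the new elements coloops, and truncate the matroid to rank $n$. Filling the empty classes with the new elements is a bijection from the old common independent sets to the new common bases, and it preserves all votes. So Algorithm 1 solves this problem too. For a graphic matroid, this is the popular colorful forest problem.

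**Larger margins.** As in [3], let $\operatorname{vote}$ be any skew-symmetric function on each class with values in $\{-W,\dots,W\}$, where $W\ge1$. Call $A$ popular if the sum in (2.1) is never positive. Only the bound on the levels changes. In the proof of Lemma 2.2, take
$$T=\{\lambda(a)-j: a\in A,\ j=0,\dots,W-1\}.$$
The first case then reads $\ell(a)-\ell(f)\ge\min\{W,\lambda(a)-\lambda(f)\}\ge\operatorname{vote}(f,a)$, and the levels are at most $nW$. With $nW$ in place of $n$ in line 2, the algorithm needs at most $n^2W+1$ unweighted matroid intersections. The algorithm of [3] uses $O(n^2W)$ weighted ones.

## 5 Conclusions

We reproved the theorem of Kavitha, Makino, Schlotter, and Yokoi for arbitrary matroids and partial order preferences. In the matroid $M_\ell$, the rule "raise the unmatched objects" from [12] becomes "raise the unspanned elements". Its analysis splits into a claim about votes and a claim about spans, joined by one rank comparison. The resulting algorithm solves at most $n^2+1$ unweighted matroid intersection problems.

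## A An Example of Algorithm Execution

We run Algorithm 1 on Example 1 of [13], a variant of an instance from [11]. Here $V=\{a,b,c,d\}$, and $xy$ denotes the edge from $x$ to $y$. The preferences are
$$ba\succ_a ca\succ_a ra,\qquad ab\succ_b db\succ_b rb,\qquad dc\succ_c ac\succ_c rc,\qquad cd\succ_d bd.$$
Let $E_j$ be the set of $j$th choices. One possible run is the following.

| Iteration | Edges on levels $0;\,1;\,2$ | $E(\ell)$ | $I$ | Raised |
|---|---|---|---|---|
| 1 | $E;\ \emptyset;\ \emptyset$ | $E_1$ | $\{ab,cd\}$ | $E_2\cup E_3$ |
| 2 | $E_1;\ E_2\cup E_3;\ \emptyset$ | $E_1\cup E_2$ | $\{ab,cd,ac\}$ | $E_3$ |
| 3 | $E_1;\ E_2;\ E_3$ | $\{cd\}\cup E_2\cup E_3$ | $\{cd,ac,ra\}$ | $\{ab,ba\}$ |
| 4 | $\{cd,dc\};\ \{ab,ba\}\cup E_2;\ E_3$ | $\{ab,ba,ac,cd,bd\}\cup E_3$ | $\{cd,ab,ac,ra\}$ | none |

In the fourth iteration $|I|=4$, and the algorithm returns the popular arborescence $\{ra,ab,ac,cd\}$.

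## References

[1] D. J. Abraham, R. W. Irving, T. Kavitha, and K. Mehlhorn. Popular matchings. *SIAM J. Comput.*, 37(4):1030–1045, 2007.

[2] R. A. Brualdi. Comments on bases in dependence structures. *Bull. Austral. Math. Soc.*, 1:161–167, 1969.

[3] G. Csáji. Popular matchings under preference variation and an algorithm for popular common bases with integral comparison margins. arXiv:2310.14288.

[4] G. Csáji, T. Király, K. Takazawa, and Y. Yokoi. Popular maximum-utility matchings with matroid constraints. arXiv:2407.09798, 2024.

[5] J. Edmonds. Matroid intersection. *Ann. Discrete Math.*, 4:39–49, 1979.

[6] A. Frank. A weighted matroid intersection algorithm. *J. Algorithms*, 2(4):328–336, 1981. See also Chapter 13 of A. Frank, *Connections in Combinatorial Optimization*, Oxford University Press, 2011.

[7] P. Gärdenfors. Match making: assignments based on bilateral preferences. *Behavioral Science*, 20(3):166–173, 1975.

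[8] C.-C. Huang, N. Kakimura, and N. Kamiyama. Exact and approximation algorithms for weighted matroid intersection. *Math. Program.*, 177:85–112, 2019.

[9] Y. Iwamasa, Y. Kobayashi, R. Mahara, and K. Takazawa. A matroid generalization of weighted popular matching: characterization and algorithm. arXiv:2610.17744, 2026.

[10] N. Kamiyama. Popular matchings with ties and matroid constraints. *SIAM J. Discrete Math.*, 31(3):1801–1819, 2017.

[11] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. Popular branchings and their dual certificates. *Math. Program.*, 192:567–595, 2022.

[12] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. In *Proc. SODA 2022*, pages 103–123. arXiv:2110.10984.

[13] T. Kavitha, K. Makino, I. Schlotter, and Y. Yokoi. Arborescences, colorful forests, and popularity. In *Proc. SODA 2024*, pages 3724–3746. arXiv:2310.19455. Journal version: Popular arborescences and their matroid generalization, *ACM Trans. Algorithms*, 21(2), Article 22, 2025.
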